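\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Proj}{Proj}

\title[Calabi--Yau quotients beyond dimension four]{Lagrangian fixed loci and Calabi--Yau quotients beyond dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Calabi--Yau quotients of hyperk\"ahler manifolds of dimension greater than four, with no assumption on the deformation type. We prove that if a purely non symplectic automorphism of odd order $m$ acts freely outside a Lagrangian fixed locus, then $m$ divides every Chern number of the manifold and of the fixed locus. If the order is a prime $p$ and the dimension is $2n$, we also prove that $p\leq n+3$. With a theorem of Fu, Wang and Zheng, the first result shows that the construction of Calabi--Yau $2p$-folds proposed by Camere, Garbagnati and Mongardi is impossible for $p\geq 23$, and that for smaller odd $p$ it requires a hyperk\"ahler manifold whose Chern numbers all vanish modulo $p$. We then drop the Galois condition. From every K3 surface $S$ with a non symplectic involution we construct a Calabi--Yau 6-fold dominated by $S^{[3]}$, and we determine all the dimensions in which this construction works.
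\end{abstract}
\maketitle

\section{Introduction}

Hyperk\"ahler manifolds and Calabi--Yau manifolds are the two kinds of simply connected factors in the Beauville--Bogomolov decomposition \cite{Bea}. Camere, Garbagnati and Mongardi \cite{CGM} found a way to pass from the first kind to the second. Let $X$ be a hyperk\"ahler manifold of dimension $2p$, with $p$ prime, and let $\alpha$ be a non symplectic automorphism of order $p$ whose fixed components are all Lagrangian. Then one blow up turns $X/\alpha$ into a Calabi--Yau manifold \cite[Theorem 3.7]{CGM}. For $p=2$ the condition on the fixed locus is automatic, and this gives many 4-folds. For odd $p$ the authors point out that they know no example \cite[Remark 3.8]{CGM}.

Non symplectic automorphisms of odd order are usually studied one deformation type at a time, by means of lattices; see \cite{BCS}, \cite{CC}, \cite{BC}. Here we give an obstruction that holds for every deformation type, known or not, and in every dimension.

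Section \ref{sec:chern} contains the main result, Theorem \ref{thm:main}. Suppose that a cyclic group of odd order $m$ acts faithfully on the symplectic form of $X$, and freely outside a Lagrangian fixed locus $F$. Then \emph{all the Chern numbers of $X$ and of $F$ are divisible by $m$}. So the Chern numbers of $X$ satisfy the same congruences as if the action were free. To prove this, we read the fixed point formula as saying that the Chern numbers of $F$ modulo a prime $p\mid m$ are invariant under the substitution $x\mapsto x-x^2$ of the Chern roots. For odd $p$, this substitution and its rescalings generate a dense subgroup of the group of all substitutions tangent to the identity, and no non zero invariant is left.

The study of periodic maps through characteristic numbers modulo $p$ goes back to Conner and Floyd \cite{CF}. Our Proposition \ref{prop:loc} is an analogue for odd order of their comparison between a manifold with a conjugation and its fixed set \cite[\S 24]{CF}. The substitutions are the Landweber--Novikov operations, which Floyd \cite{Fl} applied to quaternionic manifolds at the prime $2$. Haution \cite{Hau} determined the restrictions that Chern numbers impose on the dimension of a fixed locus. Our conclusion does not follow from the dimension alone, and uses the duality between the tangent and normal bundles of $F$.

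In Section \ref{sec:order} we show that on a hyperk\"ahler $2n$-fold a non symplectic automorphism of prime order $p$ with Lagrangian fixed locus satisfies $p\leq n+3$ (Theorem \ref{thm:order}).

In Section \ref{sec:CY} we apply the main theorem to Calabi--Yau quotients (Theorem \ref{thm:CY}). Together with the bound on $b_2$ of Fu, Wang and Zheng \cite{FWZ}, it shows that a pair $(X,\alpha)$ as in \cite[Remark 3.8]{CGM} must have $p\leq 19$, and that all the Chern numbers of $X$ must be divisible by $p$. This is not a complete answer to the question: for $3\leq p\leq 19$ we do not exclude hyperk\"ahler manifolds satisfying these congruences.

In Section \ref{sec:six} we turn to existence. The principal examples of \cite{CGM} are the 4-folds $Y_S$ attached to a K3 surface $S$ with a non symplectic involution $\iota$. They resolve the quotient of $S^2$ by the Weyl group of type $D_2$. The quotient of $S^n$ by the Weyl group of type $D_n$ is still dominated by $S^{[n]}$, by a map which is not Galois for $n\geq3$. When $\iota$ is free, this quotient is resolved by the Calabi--Yau manifold of Oguiso and Schr\"oer \cite[Theorem 3.1]{OS}. For every other $\iota$, we prove that a projective crepant resolution exists for $n=3$ and for no larger $n$ (Theorem \ref{thm:six}).

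\section{Preliminaries}

We use the conventions of \cite{CGM}.

\begin{defi}
A compact K\"ahler manifold $Y$ is \emph{Calabi--Yau} if $K_Y$ is trivial and $h^{i,0}(Y)=0$ for $0<i<\dim Y$. A compact K\"ahler manifold $X$ is \emph{hyperk\"ahler} if it is simply connected and $H^{2,0}(X)$ is spanned by a nowhere degenerate form $\sigma$.
\end{defi}

If $X$ is hyperk\"ahler of dimension $2n$, its holomorphic forms are spanned by $1,\sigma,\dots,\sigma^n$, and $H^*(X,\of_X)$ is spanned by their conjugates \cite{Bea}.

\begin{defi}\label{def:type}
Let $X$ be a compact complex manifold of dimension $2n>0$ with a nowhere degenerate holomorphic $2$-form $\sigma$. An automorphism $\alpha$ of order $m>1$ is \emph{purely non symplectic} if $\alpha^*\sigma=\zeta\sigma$, with $\zeta$ a primitive $m$-th root of unity. It is \emph{of Lagrangian type} if moreover every component of $F=\Fix(\alpha)$ has dimension $n$ and $\langle\alpha\rangle$ acts freely on $X\setminus F$.
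\end{defi}

The last condition is automatic if $m$ is prime. We allow $F$ to be empty or disconnected, and a Chern number of $F$ means the sum over its components.

Let $\alpha$ be of Lagrangian type. Since $\zeta\neq1$, the form $\sigma$ vanishes on $F$, and so it pairs $T_F$ perfectly with the normal bundle $N$. This gives equivariant isomorphisms
\begin{equation}\label{eq:normal}
T_X|_F\simeq T_F\oplus N,\qquad N\simeq T_F^\vee\otimes\chi,
\end{equation}
where $\chi$ is the character with $\chi(\alpha)=\zeta$. Since $T_X\simeq T_X^\vee$, the odd Chern classes of $X$ are torsion, and the Chern numbers which involve them vanish.

\begin{defi}
The \emph{age} of a linear map of finite order with eigenvalues $e^{2\pi i a_j}$, $0\leq a_j<1$, is $\sum_j a_j$.
\end{defi}

If $H\subset SL(d,\C)$ is finite, the crepant exceptional divisors over $\C^d/H$ correspond to the conjugacy classes of age one \cite{IR}. If $H\neq1$ has no element of age one, then $\C^d/H$ is singular, terminal and $\Q$-factorial, so it has no crepant resolution.

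\section{Chern numbers and automorphisms of Lagrangian type}\label{sec:chern}

In this section $(X,\sigma)$ is as in Definition \ref{def:type}; it need not be K\"ahler or simply connected.

\begin{theorem}\label{thm:main}
Let $\alpha$ be an automorphism of $X$ of Lagrangian type and of odd order $m$, with fixed locus $F$. Then every Chern number of $F$ and every Chern number of $X$ is divisible by $m$.
\end{theorem}

\subsection{The fixed point congruences}

Let $x_1,\dots,x_n$ be the Chern roots of $F$. The integral over $F$ of a symmetric power series in the $x_i$ means the integral of its part of degree $n$.

\begin{proposition}\label{prop:loc}
Let $\alpha$ be of Lagrangian type and of any order $m$.
\begin{enumerate}
\item If $\phi\in\Z[x_1,\dots,x_n]$ is symmetric and homogeneous of degree $d<n$, then
\[
\int_F\frac{\phi(x_1-x_1^2,\dots,x_n-x_n^2)}{(1-x_1)\cdots(1-x_n)}\equiv0\pmod m .
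\]
\item If $k_1+\dots+k_r=n$, then
\[
\int_Xc_{2k_1}(X)\cdots c_{2k_r}(X)\equiv\int_Fc_{k_1}(F)\cdots c_{k_r}(F)\pmod m .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=\langle\alpha\rangle$. We use Borel equivariant cohomology with integer coefficients. We have $H^*(BG)=\Z[t]/(mt)$, with $t=c_1(\chi)$. By \eqref{eq:normal}, the equivariant Chern roots of $T_X|_F$ are the $x_i$ and the $t-x_i$. The Euler class $e(N)=\prod_i(t-x_i)$ becomes invertible once $t$ is inverted, because the classes of positive degree on $F$ are nilpotent.

Since $G$ acts freely on $X\setminus F$, the groups $H^k_G(X\setminus F)$ vanish for large $k$. So the Gysin map $H^*_G(F)\to H^{*+2n}_G(X)$ is an isomorphism after inverting $t$. Its composite with restriction to $F$ is multiplication by $e(N)$. We obtain the usual localization formula
\begin{equation}\label{eq:loc}
\int_Xu=\int_F\frac{u|_F}{\prod_i(t-x_i)}\quad\text{in }(\Z/m\Z)[t,t^{-1}],\qquad u\in H_G^*(X).
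\end{equation}

Put $y_i=x_i(t-x_i)$, and let $e_k$ be the $k$-th elementary symmetric polynomial. The identity
\[
\prod_{i=1}^n(z+x_i)(z+t-x_i)=\sum_{k=0}^ne_k(y)\,(z^2+tz)^{n-k}
\]
shows that $c^G_{2k}(T_X)|_F$ equals $e_k(y)$ plus an integral combination of the classes $t^{2k-2j}e_j(y)$ with $j<k$. By induction on $k$, there are classes $\epsilon_k\in H_G^{4k}(X)$ such that $\epsilon_k|_F=e_k(y)$ and $\epsilon_k\equiv c_{2k}^G(T_X)$ modulo $t$.

Let $\phi$ be symmetric and homogeneous of degree $d$. Write it as a polynomial in the $e_k$, and let $u\in H_G^{4d}(X)$ be the same polynomial in the $\epsilon_k$. Then $u|_F=\phi(y)$ and $\int_Xu\in H^{4d-4n}(BG)$. We now set $t=1$ in \eqref{eq:loc}. If $d<n$, the left hand side vanishes, which gives (1). If $\phi=e_{k_1}\cdots e_{k_r}$ has degree $n$, the left hand side is $\int_Xc_{2k_1}\cdots c_{2k_r}$. The part of degree $n$ of the integrand on the right is $\phi(x)$, which gives (2).
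\end{proof}

\subsection{The group of substitutions}

Let $K$ be an algebraically closed field of odd characteristic $p$. For $j\geq1$, let $\G_j=x+x^{j+1}K[[x]]$. These sets are groups under composition, and we put $\G=\G_1$. The coefficient of $x^{j+1}$ identifies $\G_j/\G_{j+1}$ with the additive group $K$. The commutator formula in the next proof is classical, cf.\ \cite{Jen}.

\begin{lemma}\label{lem:dense}
Let $\Gamma\subset\G$ be a subgroup which contains $\G_{n+1}$ for some $n$, and contains $\gamma_\lambda=x-\lambda x^2$ for every $\lambda\in K$. Then $\Gamma=\G$.
\end{lemma}

\begin{proof}
It suffices to prove that $\Gamma\cap\G_j\to\G_j/\G_{j+1}$ is surjective for every $j$. For $j=1$ this is the hypothesis. For $j=2$ we have
\[
\gamma_\lambda\circ\gamma_{-\lambda}=x-2\lambda^2x^3-\lambda^3x^4,
\]
and $-2\lambda^2$ takes every value in $K$.

Let $g=x+u\in\G_i$ and $h=x+v\in\G_l$, with $u=ax^{i+1}+\cdots$ and $v=bx^{l+1}+\cdots$. Modulo $x^{i+l+2}$ we have
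\[
g\circ h-h\circ g\equiv u'v-v'u\equiv(i-l)ab\,x^{i+l+1}.
\]
Hence $(h\circ g)^{-1}\circ(g\circ h)$ lies in $\G_{i+l}$, and its class modulo $\G_{i+l+1}$ is $(i-l)ab$. For $j\geq3$, consider the pairs $(i,l)=(j-1,1)$ and $(j-2,2)$. The differences $i-l$ are $j-2$ and $j-4$. They are not both zero in $K$, because $p$ is odd. We conclude by induction on $j$.
\end{proof}

Let $A$ be the ring of symmetric power series in $x_1,\dots,x_n$ over $K$, with $n\geq1$. For $g\in\G$ define $T_g\colon A\to A$ by
\[
T_g\phi=\phi(g(x_1),\dots,g(x_n))\prod_{i=1}^n\frac{x_i}{g(x_i)}.
\]
Then $T_gT_h=T_{h\circ g}$. If $\phi$ is homogeneous, $T_g\phi$ equals $\phi$ plus terms of higher degree.

\begin{proposition}\label{prop:rigid}
Let $c\colon A\to K$ be a linear form which depends only on the part of degree $n$. Assume that $c(T_{\gamma_1}\phi)=0$ for every homogeneous $\phi$ of degree less than $n$. Then $c=0$.
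\end{proposition}

\begin{proof}
The set $\Gamma=\{g\in\G: c\circ T_g=c\}$ is a subgroup of $\G$. It contains $\G_{n+1}$, since for $g\in\G_{n+1}$ the series $T_g\phi-\phi$ has no terms of degree at most $n$.

It also contains $\gamma_1$. Indeed, let $\phi$ be homogeneous of degree $d$. If $d<n$, both $c(T_{\gamma_1}\phi)$ and $c(\phi)$ vanish. If $d\geq n$, the series $T_{\gamma_1}\phi$ and $\phi$ have the same part of degree $n$.

For $\lambda\neq0$ put $(D_\lambda\phi)(x)=\phi(\lambda x)$. Then $c\circ D_\lambda=\lambda^nc$ and $T_{\gamma_\lambda}=D_\lambda T_{\gamma_1}D_\lambda^{-1}$. So $\gamma_\lambda\in\Gamma$, and Lemma \ref{lem:dense} gives $\Gamma=\G$.

Now choose arbitrary $b_1,\dots,b_n\in K$ and let $g=x/(1+b_1x+\dots+b_nx^n)$. Since $n\geq1$, we have $c(1)=0$, and therefore
\[
0=c(T_g1)=c\Big(\prod_{i=1}^n(1+b_1x_i+\dots+b_nx_i^n)\Big)=\sum_Ic(m_I)\,b_{i_1}\cdots b_{i_r}.
\]
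Here $I=(i_1,\dots,i_r)$ runs over the partitions of $n$, and $m_I$ is the corresponding monomial symmetric polynomial. The field $K$ is infinite, so $c(m_I)=0$ for all $I$. The $m_I$ span the part of degree $n$ of $A$, and so $c=0$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p^k$ be a prime power dividing $m$, with $k\geq1$. Consider the integer valued linear form $c=\int_F$ on symmetric power series with integer coefficients. Proposition \ref{prop:loc}(1) says that
\begin{equation}\label{eq:cong}
c(T_{\gamma_1}\phi)\equiv0\pmod{p^k}
\end{equation}
for all homogeneous $\phi$ of degree less than $n$. Reduce modulo $p$ and extend scalars to $K=\overline{\mathbb F}_p$. By Proposition \ref{prop:rigid}, the form $c$ is divisible by $p$. The form $c/p$ satisfies \eqref{eq:cong} modulo $p^{k-1}$, so by induction $c$ is divisible by $p^k$.

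Thus $m$ divides all the Chern numbers of $F$. By Proposition \ref{prop:loc}(2), it divides those of $X$.
\end{proof}

\begin{rem}\label{rem:ex}
There are automorphisms of Lagrangian type of order $3$ with $F\neq\emptyset$. For $n=1$, take the triple cover of $\mathbb P^1\times\mathbb P^1$ branched along a smooth curve $F$ of bidegree $(3,3)$, see \cite{ArS}. Here $c_1(F)=-6$ and $c_2(X)=24$. For $n=2$, take the variety of lines on a cyclic cubic 4-fold, see \cite{BCS}. Then $F$ is the surface of lines on a cubic 3-fold, with $(c_1^2,c_2)=(45,27)$, and $X$ has $(c_2^2,c_4)=(828,324)$.
\end{rem}

\begin{rem}
The theorem is false for $m=2$. Every non symplectic involution of a hyperk\"ahler manifold is of Lagrangian type, and the Hilbert scheme of $8$ points on a K3 surface has the odd Euler number $30178575$. The step that fails is Lemma \ref{lem:dense}: in characteristic $2$ the series $\gamma_\lambda$ are additive, and so are all their composites.
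\end{rem}

\section{The order of an automorphism of Lagrangian type}\label{sec:order}

From now on $X$ is hyperk\"ahler. The action of $\alpha$ on $H^*(X,\of_X)$ is then known, and this bounds the order.

\begin{theorem}\label{thm:order}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$, and let $\alpha$ be an automorphism of Lagrangian type of prime order $p$. Then $p\leq n+3$.
\end{theorem}

\begin{proof}
By \eqref{eq:normal}, the holomorphic Lefschetz formula \cite{AS} reads
\[
1+\zeta^{-1}+\dots+\zeta^{-n}=\int_F\frac{\td(F)}{\prod_i(1-\zeta e^{x_i})}.
\]
We expand each factor as
\[
\frac1{1-\zeta e^x}=\sum_{k\geq0}\frac{\zeta^k(e^x-1)^k}{(1-\zeta)^{k+1}}.
\]
Since $\dim F=n$, the integral has the form $P(\zeta)/(1-\zeta)^{2n}$, with $P\in\Q[t]$ of degree at most $n$. Therefore $\zeta^nP(\zeta)=R(\zeta)$, where
\[
R(t)=(1-t)^{2n}(1+t+\dots+t^n)=(1-t)^{2n-1}(1-t^{n+1})=\sum_{k\in\Z}R_kt^k .
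\]
We have $R_k=R_{3n-k}$. For $k\leq n$ we have $R_k=(-1)^kB_k$, where $B_k=\binom{2n-1}{k}$ and $B_k=0$ for $k<0$.

Assume that $p\geq n+4$, and let $I=\{2n+1-p,\dots,n-1\}$. The set $I\cup\{n,\dots,2n\}$ consists of $p$ consecutive integers. So no exponent of $t^nP(t)$ is congruent modulo $p$ to an element of $I$. Up to a scalar, the only rational relation among the $p$-th roots of unity is that their sum is zero. It follows that the numbers
\[
S_k=\sum_{j\equiv k\bmod p}R_j,\qquad k\in I,
\]
are all equal. For $k\in I$ we have $k-p<0$ and $k+2p>3n$, so $S_k=R_k+R_{k+p}=R_k+R_{3n-p-k}$. In particular
\[
S_{n-1}=R_{n-1}+R_{2n+1-p},\qquad S_{n-2}=R_{n-2}+R_{2n+2-p}.
\]
Since $2n+1-p<n-1$, we have $B_{2n+1-p}<B_{n-1}$, and hence $(-1)^{n-1}S_{n-1}>0$. Since $2n+2-p\leq n-2$, we have $B_{2n+2-p}\leq B_{n-2}$, and hence $(-1)^{n-1}S_{n-2}\leq0$. This contradicts $S_{n-1}=S_{n-2}$.
\end{proof}

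For K3 surfaces the theorem gives $p\leq3$, which is attained by Remark \ref{rem:ex}.

\section{Calabi--Yau quotients of hyperk\"ahler manifolds}\label{sec:CY}

We first check that Lagrangian type is forced by the existence of any Calabi--Yau crepant resolution. For prime order this is the computation of \cite[Theorem 3.7]{CGM}.

\begin{lemma}\label{lem:age}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$ and let $\alpha$ be a purely non symplectic automorphism. If $X/\alpha$ has a crepant resolution which is Calabi--Yau, then $\alpha$ has order $n$ and is of Lagrangian type.
\end{lemma}

\begin{proof}
The holomorphic forms on a resolution are the invariant forms on $X$. So $\sigma^n$ is invariant and $\sigma^k$ is not for $0<k<n$. Thus $\alpha$ has order $n$. Changing the generator, we may assume that $\zeta=e^{2\pi i/n}$.

Let $Z$ be a component of the fixed locus of a non trivial power of $\alpha$, and let $z$ be a general point of $Z$. The stabilizer of $z$ fixes $Z$ pointwise. It contains an element $\alpha^l$ of age one, with $1\leq l<n$, because there is a crepant resolution. The space $T_zX$ has a symplectic basis of eigenvectors of $\alpha^l$. Its eigenvalues therefore form $n$ pairs $(\zeta^{a_i},\zeta^{b_i})$, with $0\leq a_i,b_i<n$ and $a_i+b_i\equiv l\pmod n$. Hence
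\[
1=\frac1n\sum_{i=1}^n(a_i+b_i)\geq l .
\]
So $l=1$ and $\{a_i,b_i\}=\{0,1\}$ for all $i$. This says that $Z$ is a component of $\Fix(\alpha)$ and that it has dimension $n$.
\end{proof}

We will use two results from the literature. The first is due to Fu, Wang and Zheng.

\begin{theorem}[{\cite[Theorem 1.1]{FWZ}}]\label{thm:FWZ}
A hyperk\"ahler manifold of dimension $2n\geq20$ has $b_2\leq23$, with equality if and only if it is of $K3^{[n]}$ type.
\end{theorem}

The second is a formula of Oberdieck, Song and Voisin \cite{OSV}: if $X$ is of $K3^{[n]}$ type, then
\begin{equation}\label{eq:OSV}
\int_X\ch_{2n}(T_X)=(-1)^n\frac{(2n+2)!}{n!^4\,(2n-1)}.
\end{equation}
For generalized Kummer type, they prove the same formula without the factor $2n-1$.

\begin{theorem}\label{thm:CY}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$, of any deformation type. Let $\alpha$ be a purely non symplectic automorphism such that $X/\alpha$ has a crepant resolution which is Calabi--Yau. Then:
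\begin{enumerate}
\item the largest odd divisor of $n$ divides all the Chern numbers of $X$ and of $\Fix(\alpha)$;
\item if $n$ is a prime, then $n\leq19$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:age}, $\alpha$ has order $n$ and is of Lagrangian type. Its non trivial powers are of Lagrangian type, with the same fixed locus. So (1) follows from Theorem \ref{thm:main}, applied to the largest subgroup of odd order.

Suppose that $n=p\geq23$ is prime. The action of $\alpha$ on $H^2(X,\Q)$ has all the primitive $p$-th roots of unity as eigenvalues. It also has the eigenvalue $1$, as one sees by averaging a K\"ahler class. Hence $b_2(X)\geq p$. By Theorem \ref{thm:FWZ}, $p=23$ and $X$ is of $K3^{[p]}$ type.

The class $(2p)!\ch_{2p}$ is a polynomial in the Chern classes with integer coefficients. Since $\binom{2p}{p}\equiv2\pmod p$, formula \eqref{eq:OSV} gives
\begin{equation}\label{eq:eight}
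(2p)!\int_X\ch_{2p}(T_X)=-\binom{2p}{p}^2\frac{(2p+1)(2p+2)}{2p-1}\equiv8\pmod p .
\end{equation}
This contradicts (1).
\end{proof}

\begin{rem}
Congruence \eqref{eq:eight} holds for every odd prime $p$, and for generalized Kummer type the residue is $-8$. O'Grady's 10-fold has Euler number $176904\equiv4\pmod5$, see \cite{RO}. So for odd $p$, condition (1) fails for every $2p$-fold which has the Chern numbers of one of these examples. It does not fail for all hyperk\"ahler manifolds: the Chern numbers of O'Grady's 6-fold are $30720$, $7680$ and $1920$ \cite{MRS}, and all are divisible by $3$. Chern numbers alone therefore cannot settle the question of \cite[Remark 3.8]{CGM}.
\end{rem}

\section{Calabi--Yau manifolds dominated by $S^{[n]}$}\label{sec:six}

Let $S$ be a K3 surface with a non symplectic involution $\iota$. Its fixed locus is a disjoint union of $N\geq0$ smooth curves, and we let $r$ be the rank of $H^2(S,\Z)^\iota$. For $n\geq2$, let $V_n\subset\langle\iota\rangle^n$ be the subgroup of elements with an even number of non trivial entries. We put
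\[
G_n=V_n\rtimes\Sy_n,\qquad Q_n=S^n/G_n .
\]
The inclusion $\Sy_n\subset G_n$ gives a morphism $S^{[n]}\to Q_n$ of degree $2^{n-1}$. For $n\geq3$ it is not Galois, since $\Sy_n$ is not normal in $G_n$.

Let $\sigma_i$ be the symplectic form of the $i$-th factor. The holomorphic forms on $S^n$ invariant under $G_n$ are spanned by $1$ and $\sigma_1\cdots\sigma_n$. So any projective crepant resolution of $Q_n$ is Calabi--Yau. The quotient $S^n/V_n$ is of the kind resolved by the iterated construction of Cynk and Hulek \cite{CH}. That construction orders the factors, and here we need a resolution on which $\Sy_n$ acts.

\begin{theorem}\label{thm:six}
The variety $Q_n$ has a projective crepant resolution if and only if $n\leq3$ or $\iota$ is free. For $n=3$ the resolution is a simply connected Calabi--Yau 6-fold with
\[
h^{1,1}=r+1+\frac{N(N+1)}{2}.
\]
\end{theorem}

The case $n=2$ is the 4-fold $Y_S$ of \cite{CGM}. If $\iota$ is free, the resolution is the universal cover of $(S/\iota)^{[n]}$, see \cite[Theorem 3.1]{OS}. The remaining cases are proved in the next two subsections.

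\subsection{The crepant resolution for $n=3$}

Let $M$ be the blow up of $S^3/V_3$ along its reduced singular locus. The group $\Sy_3$ acts on $M$.

\begin{lemma}\label{lem:local}
The map $M\to S^3/V_3$ is a crepant resolution. Near every point of $M$, the action of the stabilizer is isomorphic to the action of the stabilizer of a point of $(\C^2)^3$ under the permutation action of $\Sy_3$.
\end{lemma}

\begin{proof}
The statement depends only on the stabilizers in $G_3$ of the points of $S^3$ and on their tangent representations. The group $\langle\iota\rangle^3$ normalizes $G_3$. So it is enough to consider points $(p_1,p_2,p_3)$ such that $p_i=p_j$ whenever $p_i$ and $p_j$ have the same image in $S/\iota$. For such a point, the stabilizer and its representation are determined by which of the $p_i$ coincide and which are fixed by $\iota$. All these patterns occur for $\C^2$ with the involution $(x,y)\mapsto(-x,y)$. We may thus replace $S$ by this model.

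Put $a_i=x_i^2$ and $u=x_1x_2x_3$. The quotient by $V_3$ is the product of $\C^3$, with coordinates $y_i$, and the hypersurface $u^2=a_1a_2a_3$. The ideal of its singular locus is $(u,a_1a_2,a_1a_3,a_2a_3)$. The hypersurface has the volume form $\omega=da_1\wedge da_2\wedge da_3/u$. The blow up is covered by four charts.

In the chart where $u$ generates the ideal, put $z_i=a_ja_k/u$ for $\{i,j,k\}=\{1,2,3\}$. Then
\[
a_i=z_jz_k,\qquad u=z_1z_2z_3,\qquad \omega=2\,dz_1\wedge dz_2\wedge dz_3 .
\]
So this chart is $\C^6$, and $\Sy_3$ acts on it by permuting the pairs $(z_i,y_i)$.

In the chart where $a_1a_2$ generates the ideal, put $w=u/(a_1a_2)$. Then
\[
a_3=w^2a_1a_2,\qquad \frac{a_1a_3}{a_1a_2}=w^2a_1,\qquad\frac{a_2a_3}{a_1a_2}=w^2a_2,\qquad\omega=2\,da_1\wedge da_2\wedge dw .
\]
This chart is again $\C^6$. Its points with $w\neq0$ lie in the first chart. Its points with $w=0$ lie in no other chart, so their stabilizers are contained in $\langle(12)\rangle$. This transposition exchanges $(a_1,y_1)$ with $(a_2,y_2)$ and fixes $(w,y_3)$. The other two charts follow by symmetry.
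\end{proof}

Let $Y$ be the closure of the set of free $\Sy_3$-orbits in the Hilbert scheme of $M$. It is projective over $M/\Sy_3$, and its formation is local on $M/\Sy_3$. For the permutation action on $(\C^2)^3$, this closure is the Hilbert scheme $(\C^2)^{[3]}$ by a theorem of Haiman \cite[Section 5]{Hai}. It is therefore a crepant resolution of the symmetric product. By Lemma \ref{lem:local}, the composite $Y\to M/\Sy_3\to Q_3$ is a projective crepant resolution.

The group $G_3\simeq\Sy_4$ is generated by the conjugates of $(12)$, and these have fixed points on the simply connected manifold $S^3$. So $Q_3$ is simply connected \cite{Arm}. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}, so $Y$ is simply connected.

Finally, $h^{1,1}(Y)$ is the sum of $b_2(Q_3)=r$ and the number of exceptional divisors. The elements of order $3$ and $4$ of $G_3$ have age two at all their fixed points. The involutions have age one and form two conjugacy classes. The fixed locus of $(12)$ is connected, and gives one divisor. The fixed locus of $(\iota,\iota,1)$ consists of the products $C\times C'\times S$, with $C$ and $C'$ fixed curves of $\iota$. The centralizer exchanges $C$ and $C'$, so this class gives $N(N+1)/2$ divisors. This proves the theorem for $n=3$.

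\subsection{The obstruction for $n\geq4$}

Let $n\geq4$, let $C$ be a fixed curve of $\iota$, and suppose that $\pi\colon Y\to Q_n$ is a projective crepant resolution. Since $Q_n$ is $\Q$-factorial, there is an effective exceptional divisor $E$ such that $-E$ is $\pi$-ample. Its support contains every exceptional divisor, and
\[
Y=\Proj\bigoplus_{k\geq0}\pi_*\of_Y(-kE).
\]

Choose $(p_1,\dots,p_n)\in S^n$ with distinct images in $S/\iota$, such that $p_1,\dots,p_4\in C$ and the other $p_i$ are not fixed by $\iota$. Its stabilizer is $V_4$. Near its image, $Q_n$ is the product of a smooth germ and the toric singularity $\C^4/V_4$, where $V_4$ acts by even sign changes.

The elements of age one of $V_4$ are the six changes of two signs. So the exceptional divisors of $Y$ over this germ are given by the six monomial valuations
\[
v_{ij}(x_1^{m_1}\cdots x_4^{m_4})=\frac{m_i+m_j}{2},\qquad1\leq i<j\leq4 .
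\]
The centre of $v_{ij}$ is the image of the locus $\{p_i,p_j\in C\}$. These six irreducible loci are permuted transitively by $\Sy_4$, so they have the same image in $Q_n$. Generically along this image, $Q_n$ has a transversal $A_1$ singularity, which carries only one crepant divisor. Hence the six valuations are branches of a single divisor of $Y$, and they have the same coefficient $e>0$ in $E$.

It follows that over our germ $Y$ is the product of a smooth germ and the toric variety of the polyhedron
\[
\{m\in\mathbb R_{\geq0}^4:\ m_i+m_j\geq2e\ \text{ for all } i<j\}.
\]
The point $(e,e,e,e)$ is a vertex of this polyhedron. Its normal cone is spanned by the six vectors with two entries $1$ and two entries $0$, so it is the cone over an octahedron. This cone is not simplicial, and thus $Y$ is singular. The contradiction completes the proof of Theorem \ref{thm:six}. \qed

\begin{thebibliography}{99}

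\bibitem{Arm} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{ArS} M. Artebani and A. Sarti, \emph{Non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Ann. \textbf{342} (2008), 903--921.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BCS} S. Boissi\`ere, C. Camere and A. Sarti, \emph{Classification of automorphisms on a deformation family of hyper-K\"ahler four-folds by $p$-elementary lattices}, Kyoto J. Math. \textbf{56} (2016), 465--499.

\bibitem{BC} S. Brandhorst and A. Cattaneo, \emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, arXiv:1912.07119.

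\bibitem{CC} C. Camere and A. Cattaneo, \emph{Non-symplectic automorphisms of odd prime order on manifolds of $K3^{[n]}$-type}, arXiv:1802.00192.

\bibitem{CGM} C. Camere, A. Garbagnati and G. Mongardi, \emph{Calabi--Yau quotients of hyperk\"ahler four-folds}, arXiv:1607.02416.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Ergebnisse der Mathematik \textbf{33}, Springer, 1964.

\bibitem{CH} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem{Fl} E.~E. Floyd, \emph{Stiefel--Whitney numbers of quaternionic and related manifolds}, Trans. Amer. Math. Soc. \textbf{155} (1971), 77--94.

\bibitem{FWZ} J. Fu, S. Wang and Z. Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

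\bibitem{Hau} O. Haution, \emph{Dimension of fixed loci of diagonalizable groups via algebraic cobordism}, arXiv:2602.17451.

\bibitem{IR} Y. Ito and M. Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\C)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem{Jen} S.~A. Jennings, \emph{Substitution groups of formal power series}, Canad. J. Math. \textbf{6} (1954), 325--340.

\bibitem{Kol} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{MRS} G. Mongardi, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. \textbf{154} (2018), 984--1013.

\bibitem{OSV} G. Oberdieck, J. Song and C. Voisin, \emph{Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds}, arXiv:2110.02211.

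\bibitem{OS} K. Oguiso and S. Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011), 215--235.

\bibitem{RO} \'A.~D. R\'ios Ortiz, \emph{Riemann--Roch polynomials of the known hyperk\"ahler manifolds}, with an appendix by Y. Cao and C. Jiang, arXiv:2006.09307.

\end{thebibliography}
\end{document}
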